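\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CBB}{\mathrm{CBB}}
\newcommand{\CAT}{\mathrm{CAT}}

\begin{document}

\title[The Kirszbraun property for pairs]{The Kirszbraun property for pairs of Alexandrov spaces and a conjecture of Alexander, Kapovitch and Petrunin}
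\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C23, 54C20}
\keywords{Kirszbraun's theorem, short maps, Alexandrov spaces, CAT(1) spaces, rigidity}

\begin{abstract}
Let $(\cL,\cU)$ be a pair of complete spaces with curvature at least $1$ and at most $1$, respectively, in the sense of Alexandrov. By a theorem of Lang and Schroeder, as sharpened by Alexander, Kapovitch and Petrunin, a $1$-Lipschitz map from a subset of $\cL$ to $\cU$ has a $1$-Lipschitz extension to $\cL$ if its image lies in a closed ball of radius $\pi/2$. Our main result describes all remaining maps: each is a restriction of an isometry between two round spheres, and that isometry is its unique maximal extension. This proves a conjecture of Alexander, Kapovitch and Petrunin, with no assumption of compactness or finite dimension, and characterizes the pairs $(\cL,\cU)$ for which Kirszbraun's theorem holds without restriction. We also obtain a sharp radius bound for strict contractions and a dimension-free stability estimate. The proofs rest on a minimax argument for barycenters in the Euclidean cone over $\cU$.
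\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Suppose $X$ and $Y$ are metric spaces, $Q\subseteq X$, and $f:Q\to Y$ is \emph{short}, that is,
\[
 d(f(x),f(x'))\le d(x,x')\quad\text{for all } x,x'\in Q.
\]
Is $f$ the restriction of a short map defined on all of $X$? Kirszbraun's theorem \cite{Kir} says that it is when $X$ and $Y$ are Euclidean spaces. Valentine \cite{Val44,Val45} obtained the same conclusion for Hilbert spaces, and for maps of the $n$-dimensional sphere or hyperbolic space to itself. For recent treatments of the Hilbert space case, see \cite{ALM,Gut}.

\begin{definition}
A pair $(X,Y)$ of metric spaces is a \emph{Kirszbraun pair} if every short map from a subset of $X$ to $Y$ has a short extension to $X$.
\end{definition}

Lang and Schroeder \cite{LS} showed that these results are governed by curvature. For $\kappa\le 0$, a space of curvature at least $\kappa$ and a complete $\CAT(\kappa)$ space always form a Kirszbraun pair. For $\kappa>0$, where we may rescale so that $\kappa=1$, they needed the image of the map to have diameter at most $\pi/2$. Alexander, Kapovitch and Petrunin later weakened that hypothesis.

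Throughout the paper, $\cL$ is a non-empty complete $\CBB(1)$ length space and $\cU$ is a non-empty complete $\CAT(1)$ space; our conventions are in Section~\ref{s:prelim}. Neither space is assumed to be locally compact or finite-dimensional.

\begin{theorem}[\cite{LS}; \cite{AKP}, Theorem 5.1]\label{t:AKP}
Let $Q\subseteq\cL$ and let $f:Q\to\cU$ be short. If $f(Q)$ lies in a closed ball of radius $\pi/2$, then $f$ has a short extension to $\cL$.
\end{theorem}

Some hypothesis is needed, since the identity map of the equator of a hemisphere does not extend to a short map from the hemisphere to the equator \cite[Example 5.2]{AKP}. The following terms describe this example. For a non-zero real Hilbert space $H$, let $\bS(H)$ be its unit sphere with the angle metric.

\begin{definition}\label{d:sphere}
A \emph{round sphere} in a metric space $X$ is a subset $\Sigma$ isometric to some $\bS(H)$. A \emph{pole} of $\Sigma$ is a point of $X$ at distance exactly $\pi/2$ from every point of $\Sigma$. A set $Q\subseteq\Sigma$ \emph{spans} $\Sigma$ if it lies in no closed hemisphere of $\Sigma$.
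\end{definition}

We allow $\dim H=1$, in which case $\Sigma$ consists of two points at distance $\pi$. Alexander, Kapovitch and Petrunin conjectured that the hemisphere is the only obstruction; see also the chapter on Kirszbraun's theorem in their monograph \cite{AKPbook}.

\begin{conjecture}[\cite{AKP}, Conjecture 7.3]\label{c:AKP}
Let $Q$ be a proper subset of $\cL$, and let $f:Q\to\cU$ be a short map with no short extension to any larger subset of $\cL$. Then
\begin{enumerate}[(a)]
\item $Q$ is a round sphere, and it has a pole in $\cL$;
\item $f$ preserves distances, and $f(Q)$ has no pole in $\cU$.
\end{enumerate}
\end{conjecture}

\subsection{Maps that do not extend}
Our main result settles this conjecture.

\begin{theorem}\label{t:conj}
Conjecture~\ref{c:AKP} is true.
\end{theorem}

In fact, we describe every short map that Theorem~\ref{t:AKP} leaves out, whether or not it is maximal.

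\begin{theorem}\label{t:main}
Let $Q\subseteq \cL$ and let $f:Q\to\cU$ be short. The following are equivalent:
\begin{enumerate}[(i)]
\item $f(Q)$ lies in no closed ball of radius $\pi/2$;
\item $Q$ spans a round sphere $\Sigma\subseteq\cL$, and $f$ is the restriction of a distance-preserving map $F:\Sigma\to\cU$ whose image has no pole in $\cU$.
\end{enumerate}
When these conditions hold, $\Sigma$ and $F$ are unique, every short extension of $f$ is a restriction of $F$, and either $\Sigma=\cL$ or $\Sigma$ has a pole in $\cL$.

Consequently, $f$ fails to have a short extension to $\cL$ if and only if \textup{(ii)} holds with $\Sigma\ne\cL$.
\end{theorem}

The Kirszbraun property of a pair can therefore be read off from the round spheres in the two spaces.

\begin{corollary}\label{c:pairs}
The pair $(\cL,\cU)$ is a Kirszbraun pair if and only if every round sphere in $\cU$ that is isometric to a proper subset of $\cL$ has a pole in $\cU$.
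\end{corollary}

Here are three further consequences.

\begin{corollary}\label{c:three}
\
\begin{enumerate}[(i)]
\item A short map from a subset of $\cL$ to $\cU$ that strictly decreases at least one distance has a short extension to $\cL$.
\item If no two points of $\cL$ are at distance $\pi$, then $(\cL,\cU)$ is a Kirszbraun pair for every $\cU$.
\item A short map $\cL\to\cU$ is null-homotopic, unless $\cL$ is a round sphere and the map preserves distances.
\end{enumerate}
\end{corollary}

By Toponogov's maximal diameter theorem, item (ii) applies to every closed connected Riemannian manifold of dimension at least two and sectional curvature at least $1$, other than the unit sphere.

\subsection{Radius and stability estimates}
Theorem~\ref{t:main} says in particular that a short map either preserves distances or has its image in a ball of radius $\pi/2$. Each alternative has a quantitative form.

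\begin{theorem}\label{t:radius}
Let $Q\subseteq\cL$ and $0<\lambda<1$. If $f:Q\to\cU$ is $\lambda$-Lipschitz, then $f(Q)$ lies in a closed ball of radius $\lambda\pi/2$, and $f$ has a $\lambda$-Lipschitz extension to $\cL$.
\end{theorem}

The linear map $[0,\pi]\to[0,\lambda\pi]$ shows that this radius cannot be reduced.

\begin{theorem}\label{t:stable}
Let $Q\subseteq\cL$, $\eps\ge0$ and $0<\eta<\pi/2$. Suppose $f:Q\to\cU$ satisfies $d(f(x),f(x'))\le d(x,x')+\eps$ for all $x,x'\in Q$. If $f(Q)$ lies in no closed ball of radius $\pi/2+\eta$, then
\[
 d(f(x),f(x'))\ge d(x,x')-\frac{4\pi\sqrt{\eps}}{\eta}\quad\text{for all }x,x'\in Q.
\]
\end{theorem}

\subsection{Balanced measures}
For maps between finite-dimensional spheres, the alternative between a hemisphere and an isometry is classical. If the vectors $f(x_i)$ lie in no closed hemisphere, then $\sum a_if(x_i)=0$ for some positive numbers $a_i$. Shortness gives $\|\sum a_ix_i\|^2\le\|\sum a_if(x_i)\|^2=0$, so no distance is decreased.

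The replacement for the left side in $\cL$ is an inequality of Lang and Schroeder \cite{LS} and Sturm \cite{St99}. Its equality case was analyzed by Yokota \cite{Yok}, and this is the closest earlier rigidity result that we know. For the right side we use barycenters in the Euclidean cone over $\cU$. Cones were already used in \cite{AKP} to reduce the case $\kappa=1$ to the case $\kappa=0$.

The difficulty is that an exact relation among the points $f(x_i)$ need not exist. Condition (i) of Theorem~\ref{t:main} can hold even though every finite subset of $f(Q)$ lies in a ball of radius less than $\pi/2$; see Example~\ref{e:hilbert}. We show instead that any finitely supported measure on $Q$ can be enlarged so that the barycenter of its image is arbitrarily close to the tip of the cone. There is no bound on the mass that has to be added, but none of our estimates depends on it. We then construct the two spheres directly from these measures.

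\subsection{Reader's guide}
Section~\ref{s:prelim} fixes conventions and recalls the comparison results that we use. The minimax argument is in Section~\ref{s:minimax}, where we show that a map satisfying condition (i) preserves distances and has a \emph{balanced} domain. In Section~\ref{s:balanced} we prove that a balanced subset of $\cL$ spans a round sphere. Section~\ref{s:main} contains the proofs of Theorems~\ref{t:conj} and~\ref{t:main} and of the corollaries, followed by examples. Theorems~\ref{t:radius} and~\ref{t:stable} are proved in Section~\ref{s:quant}, and Section~\ref{s:open} lists two questions.

\section{Preliminaries}\label{s:prelim}

We treat round spheres in Subsection~\ref{ss:spheres}, the space $\cL$ in Subsection~\ref{ss:CBB}, and the space $\cU$ in Subsection~\ref{ss:CAT}. For a set $X$, let $\cM(X)$ denote the finitely supported non-negative measures on $X$. A \emph{midpoint} of two points $p,q$ is a point at distance $\frac12d(p,q)$ from each.

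\subsection{Round spheres}\label{ss:spheres}
The following elementary fact will be used three times.

\begin{lemma}\label{l:convex}
Let $A\subseteq\bS(H)$ be a closed set that spans $\bS(H)$. If $A$ contains the midpoint of any two of its points at distance less than $\pi$, then $A=\bS(H)$.
\end{lemma}

\begin{proof}
By repeated bisection, $A$ contains the shortest arc between any two non-antipodal points of $A$. Hence $C=\{ta:t\ge0,\ a\in A\}$ is a closed convex cone. If $C\ne H$, the Hahn--Banach theorem gives a unit vector $w$ with $\langle w,a\rangle\ge0$ for all $a\in A$. Then $A$ lies in a closed hemisphere, contrary to assumption.
\end{proof}

\subsection{Curvature bounded below}\label{ss:CBB}
A complete length space is $\CBB(1)$ if it has curvature at least $1$ in the sense of Alexandrov \cite{BGP,AKPbook}. We follow the usual convention that its diameter is at most $\pi$. This excludes only the line, the half-line, and long intervals and circles, which are discussed in Remark~\ref{r:exceptional}. We do not assume that $\cL$ is geodesic.

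For finitely supported real measures $\alpha,\alpha'$ on $\cL$, set
\[
 \cE(\alpha,\alpha')=\iint\cos d(x,x')\,d\alpha(x)\,d\alpha'(x'),\qquad \cE(\alpha)=\cE(\alpha,\alpha).
\]
Apart from Theorem~\ref{t:AKP}, the lower curvature bound enters only through the Lang--Schroeder--Sturm inequality, in the following form.

\begin{lemma}[\cite{LS,St99}]\label{l:LSS}
If $p\in\cL$ and $\mu\in\cM(\cL)$, then
\begin{equation}\label{e:LSS}
 \cE(\delta_p,\mu)^2\le\cE(\mu).
\end{equation}
In particular, $\cE(\mu)\ge0$.
\end{lemma}

\begin{proof}
Write $\mu=\sum_{i=1}^n a_i\delta_{x_i}$ with $a_i\ge0$. The $(1+n)$-point comparison \cite[Section 4]{AKP} provides unit vectors $\tilde p,\tilde x_1,\dots,\tilde x_n\in\RR^{n+1}$ such that $\angle(\tilde p,\tilde x_i)=d(p,x_i)$ and $\angle(\tilde x_i,\tilde x_j)\ge d(x_i,x_j)$ for all $i,j$. Therefore
\[
 \cE(\delta_p,\mu)^2=\Big\langle\tilde p,\sum a_i\tilde x_i\Big\rangle^2\le\Big\|\sum a_i\tilde x_i\Big\|^2\le\cE(\mu).\qedhere
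\]
\end{proof}

\subsection{Curvature bounded above}\label{ss:CAT}
As in \cite[Chapter II.1]{BH}, a metric space is $\CAT(1)$ if points at distance less than $\pi$ are joined by geodesics, and geodesic triangles of perimeter less than $2\pi$ are no thicker than their spherical comparison triangles. This includes the complete $\CAT(1)$ length spaces of \cite{AKP}.

Geodesics of length less than $\pi$ in $\cU$ are determined by their endpoints. A closed ball of radius $\pi/2$ is contractible, and it contains every geodesic of length less than $\pi$ whose endpoints it contains. Two points of such a ball at distance $\pi$ are joined through the center. So the ball is itself a complete geodesic $\CAT(1)$ space, and Theorem~\ref{t:AKP} holds under our conventions.

Let $\cK$ be the Euclidean cone over $\cU$. Its points are written $ty$ with $t\ge0$ and $y\in\cU$, and we identify $y$ with $1y$. Set
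\[
 |ty|=t,\qquad \langle ty,t'y'\rangle=tt'\cos\big(\min\{d(y,y'),\pi\}\big).
\]
The metric of $\cK$ is given by $d_\cK(v,w)^2=|v|^2+|w|^2-2\langle v,w\rangle$. By Berestovskii's theorem, $\cK$ is a complete $\CAT(0)$ space \cite[I.5.9 and II.3.14]{BH}.

For $\mu\in\cM(\cU)$ and $v\in\cK$, define
\[
 \Phi_\mu(v)=2\int\langle v,y\rangle\,d\mu(y)-|v|^2.
\]
This function is continuous in $v$ and affine in $\mu$. The point $b(\mu)$ in the next lemma is a substitute for the vector sum $\int y\,d\mu(y)$.

\begin{lemma}\label{l:bary}
For each $\mu\in\cM(\cU)$ there is a unique point $b(\mu)\in\cK$ such that
\begin{equation}\label{e:bary}
 \int\langle v,y\rangle\,d\mu(y)\le\langle v,b(\mu)\rangle\quad\text{for all }v\in\cK,
\end{equation}
with equality for $v=b(\mu)$. Equivalently,
\begin{equation}\label{e:var}
 \Phi_\mu(v)\le|b(\mu)|^2-d_\cK(v,b(\mu))^2\quad\text{for all }v\in\cK,
\end{equation}
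with equality for $v=b(\mu)$. Moreover, $b(\delta_y)=y$, $|b(\mu)|\le\mu(\cU)$, and
\begin{equation}\label{e:double}
 \iint\langle y,y'\rangle\,d\mu(y)\,d\mu(y')\le|b(\mu)|^2.
\end{equation}
\end{lemma}

\begin{proof}
Expanding $d_\cK^2$ shows that \eqref{e:bary} and \eqref{e:var} are equivalent, and \eqref{e:var} identifies $b(\mu)$ as the unique maximum point of $\Phi_\mu$.

For $\mu=0$, take the tip of the cone. Otherwise let $M=\mu(\cU)$, and let $\rho$ be the image of $\mu/M$ under $y\mapsto My$. Then
\[
 \int d_\cK(v,w)^2\,d\rho(w)=M^2-\Phi_\mu(v).
\]
By the variance inequality in complete $\CAT(0)$ spaces \cite[Section 4]{St03}, the barycenter $b$ of $\rho$ satisfies
\[
 \int d_\cK(v,w)^2\,d\rho(w)\ge d_\cK(v,b)^2+\int d_\cK(b,w)^2\,d\rho(w)\quad\text{for all }v\in\cK.
\]
That is, $\Phi_\mu(v)\le\Phi_\mu(b)-d_\cK(v,b)^2$. In particular, $t\mapsto\Phi_\mu(tb)$ is maximal at $t=1$, so $\int\langle b,y\rangle\,d\mu(y)=|b|^2$ and $\Phi_\mu(b)=|b|^2$. This proves \eqref{e:var}, and also $|b|\le M$.

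Uniqueness gives $b(\delta_y)=y$. For \eqref{e:double}, put $v=y'$ in \eqref{e:bary} and integrate with respect to $\mu$.
\end{proof}

When a map $f:Q\to\cU$ is given, we write
\[
 \beta(\mu)=b(f_*\mu)\quad\text{for }\mu\in\cM(Q).
\]

\section{A Minimax Principle for Barycenters}\label{s:minimax}

In this section we convert condition (i) of Theorem~\ref{t:main}, which concerns $\cU$, into a property of $Q$ alone.

\begin{definition}\label{d:balanced}
A non-empty set $Q\subseteq\cL$ is \emph{balanced} if, for every $\nu\in\cM(Q)$ and $\eps>0$, there is $\mu\in\cM(Q)$ with $\mu\ge\nu$ and $\cE(\mu)\le\eps^2$.
\end{definition}

\begin{proposition}\label{p:isom}
Let $Q\subseteq\cL$ and let $f:Q\to\cU$ be short. Suppose $f(Q)$ lies in no closed ball of radius $\pi/2$. Then
\begin{enumerate}[(i)]
\item for every $\nu\in\cM(Q)$ and $\eps>0$, there is $\mu\in\cM(Q)$ with $\mu\ge\nu$ and $|\beta(\mu)|\le\eps$;
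\item $Q$ is balanced;
\item $f$ preserves distances.
\end{enumerate}
\end{proposition}

The proof depends on the following lemma, in which the strong concavity \eqref{e:var} takes the place of compactness.

\begin{lemma}\label{l:minimax}
Let $\cC$ be a non-empty convex subset of $\cM(\cU)$, and set $m=\inf\{|b(\mu)|:\mu\in\cC\}$. There is a point $b\in\cK$ with $|b|=m$ such that
\[
 \int\langle b,y\rangle\,d\mu(y)\ge m^2\quad\text{for all }\mu\in\cC.
\]
\end{lemma}

\begin{proof}
If $\mu,\mu'\in\cC$, $0<t<1$ and $v=b\big((1-t)\mu+t\mu'\big)$, then the equality case of \eqref{e:var} gives
\begin{equation}\label{e:mix}
 m^2\le|v|^2=(1-t)\Phi_\mu(v)+t\Phi_{\mu'}(v).
\end{equation}
Choose $\mu_n\in\cC$ so that $b_n=b(\mu_n)$ satisfies $|b_n|^2\le m^2+n^{-2}$. Apply \eqref{e:mix} to $\mu_n,\mu_k$ with $t=\frac12$, and estimate both terms by \eqref{e:var}. We obtain
\[
 d_\cK(v,b_n)^2+d_\cK(v,b_k)^2\le n^{-2}+k^{-2}.
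\]
Hence $(b_n)$ is a Cauchy sequence. Its limit $b$ satisfies $|b|=m$.

Now fix $\mu\in\cC$. For $n\ge2$, let $t=1/n$ and $v_n=b\big((1-t)\mu_n+t\mu\big)$. Applying \eqref{e:mix}, and then \eqref{e:var} for $\mu_n$, gives
\[
 (1-t)\,d_\cK(v_n,b_n)^2\le t^2+t\big(\Phi_\mu(v_n)-m^2\big).
\]
Since $\Phi_\mu$ is bounded above, it follows that $v_n\to b$. Since the left side is non-negative, $\Phi_\mu(v_n)\ge m^2-1/n$. Therefore $\Phi_\mu(b)\ge m^2$, which is the desired inequality because $|b|=m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:isom}]
The hypothesis implies that $Q$ is non-empty. Fix $\nu\in\cM(Q)$ and apply Lemma~\ref{l:minimax} to
\[
 \cC=\{f_*\mu:\mu\in\cM(Q),\ \mu\ge\nu\}.
\]
Suppose $m>0$, and write $b=mz$ with $z\in\cU$. For $x\in Q$ and $t>0$, the choice $\mu=\nu+t\delta_x$ yields
\[
 \int\langle b,f(x')\rangle\,d\nu(x')+t\langle b,f(x)\rangle\ge m^2.
\]
Letting $t\to\infty$, we find $\langle z,f(x)\rangle\ge0$. Thus $d(z,f(x))\le\pi/2$ for every $x\in Q$, a contradiction. So $m=0$, and (i) holds.

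Since $f$ is short and $\cL$ has diameter at most $\pi$, the function
\[
 \Delta(x,x')=\cos d(f(x),f(x'))-\cos d(x,x')
\]
is non-negative on $Q\times Q$. For $\mu$ as in (i), inequality \eqref{e:double} reads
\begin{equation}\label{e:defect}
 \cE(\mu)+\iint\Delta\,d\mu\,d\mu\le|\beta(\mu)|^2\le\eps^2.
\end{equation}
This proves (ii). For (iii), let $x_1\ne x_2$ be points of $Q$ and take $\nu=\delta_{x_1}+\delta_{x_2}$. Lemma~\ref{l:LSS} gives $\cE(\mu)\ge0$, so \eqref{e:defect} implies $2\Delta(x_1,x_2)\le\eps^2$. As $\eps$ is arbitrary, $\Delta(x_1,x_2)=0$.
\end{proof}

\section{Balanced Sets and Round Spheres}\label{s:balanced}

The space $\cU$ plays no role in this section. Our goal is the following proposition.

\begin{proposition}\label{p:sphere}
Every balanced set $Q\subseteq\cL$ spans a round sphere $\Sigma\subseteq\cL$ with the following properties:
\begin{enumerate}[(i)]
\item if $p,q\in\Sigma$ and $d(p,q)<\pi$, then every midpoint of $p,q$ in $\cL$ belongs to $\Sigma$;
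\item either $\Sigma=\cL$ or $\Sigma$ has a pole in $\cL$.
\end{enumerate}
\end{proposition}

This is related to the splitting theorem for the cone over $\cL$; see \cite{Mit} for the infinite-dimensional case. Here, however, $Q$ need not contain two points at distance $\pi$, so there is no line to begin with. We first construct a map that will turn out to be the projection onto a Euclidean factor.

\begin{lemma}\label{l:P}
Let $Q\subseteq\cL$ be balanced. There are a non-zero real Hilbert space $H$ and a map $P:\cL\to H$ with the following properties, where $\hat\sigma=\int P\,d\sigma$ for $\sigma\in\cM(\cL)$.
\begin{enumerate}[(i)]
\item If $p\in\cL$ and $x\in Q$, then $\|Pp\|\le1$ and $\cos d(p,x)=\langle Pp,Px\rangle$.
\item The vectors $\hat\mu$ with $\mu\in\cM(Q)$ are dense in $H$.
\item If $p_n\to p$ in $\cL$ and $Pp_n\to u$ in $H$, then $Pp=u$.
\item Let $R(p,q)=\cos d(p,q)-\langle Pp,Pq\rangle$, and extend $R$ bilinearly to measures. For all $q\in\cL$, $\sigma\in\cM(\cL)$ and $w\in H$,
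\begin{equation}\label{e:R}
 \big(R(\delta_q,\sigma)+\langle Pq,w\rangle\big)^2\le R(\sigma,\sigma)+\|w\|^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be a finitely supported real measure on $Q$, with negative part $\alpha^-$. Choose $\mu_n\in\cM(Q)$ with $\mu_n\ge\alpha^-$ and $\cE(\mu_n)\to0$. By \eqref{e:LSS}, $\cE(\delta_p,\mu_n)\to0$ for every $p\in\cL$, and hence $\cE(\alpha,\mu_n)\to0$. The measures $\alpha+\mu_n$ are non-negative. Applying \eqref{e:LSS} to them and letting $n\to\infty$, we obtain
\begin{equation}\label{e:signed}
 \cE(\delta_p,\alpha)^2\le\cE(\alpha)\quad\text{for all }p\in\cL.
\end{equation}

Thus $\cE$ is a positive semi-definite form on the finitely supported real measures on $Q$. Let $H$ be the Hilbert space obtained by dividing out the null vectors and completing. By \eqref{e:signed}, the functional $\alpha\mapsto\cE(\delta_p,\alpha)$ is represented by a vector $Pp\in H$ of norm at most one. For $x\in Q$, the vector $Px$ is the class of $\delta_x$, which has norm one. This proves (i) and shows that $H\ne\{0\}$.

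The class of $\alpha$ is the limit of the classes of $\alpha+\mu_n\in\cM(Q)$, which proves (ii). In (iii), item (i) gives $\langle Pp,Px\rangle=\langle u,Px\rangle$ for all $x\in Q$, so $Pp=u$ by (ii).

Finally, $R(p,x)=0$ whenever $x\in Q$. Hence, for $\mu\in\cM(Q)$,
\[
 \cE(\sigma+\mu)=R(\sigma,\sigma)+\|\hat\sigma+\hat\mu\|^2,\qquad
 \cE(\delta_q,\sigma+\mu)=R(\delta_q,\sigma)+\langle Pq,\hat\sigma+\hat\mu\rangle.
\]
So \eqref{e:LSS} gives \eqref{e:R} for $w=\hat\sigma+\hat\mu$. These vectors are dense in $H$ by (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sphere}]
With $P$ as in Lemma~\ref{l:P}, set
\[
 \Sigma=\{p\in\cL:\|Pp\|=1\}.
\]
Then $Q\subseteq\Sigma$. We record two cases of \eqref{e:R} with $w=0$. If $p\in\Sigma$, then $R(p,p)=0$, and the choice $\sigma=\delta_p$ gives
\begin{equation}\label{e:cos}
 \cos d(p,q)=\langle Pp,Pq\rangle\quad\text{for all }p\in\Sigma,\ q\in\cL.
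\end{equation}
The choice $\sigma=\delta_p+\delta_q$ gives $R(\sigma,\sigma)\ge0$, that is,
\begin{equation}\label{e:near}
 2+2\cos d(p,q)\ge\|Pp+Pq\|^2\quad\text{for all }p,q\in\cL.
\end{equation}
By \eqref{e:cos}, $P$ embeds $\Sigma$ isometrically in $\bS(H)$. The set $P(\Sigma)$ is closed, by the completeness of $\cL$ and Lemma~\ref{l:P}(iii).

Next, let $p,q\in\Sigma$ with $d(p,q)=2t<\pi$. The midpoint of $Pp,Pq$ in $\bS(H)$ is $u=(Pp+Pq)/(2\cos t)$. Let $(m_n)$ be any sequence in $\cL$ with $d(m_n,p)\to t$ and $d(m_n,q)\to t$. Such sequences exist because $\cL$ is a length space. By \eqref{e:cos},
\[
 \langle Pm_n,u\rangle=\frac{\cos d(m_n,p)+\cos d(m_n,q)}{2\cos t}\longrightarrow1.
\]
Since $\|Pm_n\|\le1$, it follows that $Pm_n\to u$. Now \eqref{e:near} shows that $(m_n)$ is a Cauchy sequence. Its limit $m$ satisfies $Pm=u$, so $m\in\Sigma$ and $u\in P(\Sigma)$. Applying this to a constant sequence proves (i).

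By Lemma~\ref{l:P}(ii), the set $P(Q)$ lies in no closed hemisphere of $\bS(H)$. Hence Lemma~\ref{l:convex} gives $P(\Sigma)=\bS(H)$. So $\Sigma$ is a round sphere, and $Q$ spans it.

It remains to prove (ii). By \eqref{e:cos}, any point $p$ with $Pp=0$ is a pole of $\Sigma$. Suppose $q\in\cL\setminus\Sigma$. If $Pq=0$, we are done. Otherwise $Pq=(\cos\theta)u$ for a unit vector $u$ and some $0<\theta<\pi/2$. Let $s\in\Sigma$ be the point with $Ps=-u$. Then $d(q,s)=\pi-\theta$ by \eqref{e:cos}. Since $\cL$ is a length space, there are points $p_n$ with
\[
 d(q,p_n)\to\frac\pi2-\theta,\qquad d(p_n,s)\to\frac\pi2.
\]
It follows that
\begin{equation}\label{e:Rqp}
 R(q,p_n)=\cos d(q,p_n)+\cos\theta\,\cos d(p_n,s)\longrightarrow\sin\theta.
\end{equation}
Apply \eqref{e:R} with $\sigma=\frac12(\delta_{p_n}+\delta_{p_k})$ and $w=(\cot\theta)u$. As $n,k\to\infty$, the left side tends to
\[
 (\sin\theta+\cos\theta\cot\theta)^2=1+\cot^2\theta=1+\|w\|^2.
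\]
Therefore
\[
 \liminf_{n,k\to\infty}\left(\frac{1+\cos d(p_n,p_k)}2-\Big\|\frac{Pp_n+Pp_k}2\Big\|^2\right)
 =\liminf_{n,k\to\infty}R(\sigma,\sigma)\ge1.
\]
This forces $(p_n)$ to be a Cauchy sequence and, on taking $k=n$, forces $Pp_n\to0$. By Lemma~\ref{l:P}(iii), the limit $p$ of $(p_n)$ satisfies $Pp=0$, so it is a pole of $\Sigma$.
\end{proof}

\section{A Complete Characterization}\label{s:main}

We now combine the two preceding sections. The remaining task is to construct the sphere in $\cU$.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume (i). By Proposition~\ref{p:isom}, $f$ preserves distances and $Q$ is balanced. Let $H$, $P$ and $\Sigma$ be as in Section~\ref{s:balanced}, so that $P:\Sigma\to\bS(H)$ is a surjective isometry.

Since $\langle Px,Px'\rangle=\langle f(x),f(x')\rangle$ for $x,x'\in Q$, two applications of \eqref{e:bary} give
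\begin{equation}\label{e:compare}
 \langle\hat\mu,\hat\tau\rangle\le\int\langle\beta(\mu),f(x)\rangle\,d\tau(x)\le\langle\beta(\mu),\beta(\tau)\rangle
 \quad\text{for all }\mu,\tau\in\cM(Q).
\end{equation}
In particular, $\|\hat\mu\|\le|\beta(\mu)|$. We claim that equality holds.

Given $\mu\in\cM(Q)$ and $\eps>0$, Proposition~\ref{p:isom}(i) provides $\tau\in\cM(Q)$ with $|\beta(\mu+\tau)|\le\eps$. Then also $\|\hat\mu+\hat\tau\|\le\eps$. Using Lemma~\ref{l:bary} and the first inequality in \eqref{e:compare},
\begin{align*}
 |\beta(\mu)|^2&=\int\langle\beta(\mu),f(x)\rangle\,d(\mu+\tau)(x)-\int\langle\beta(\mu),f(x)\rangle\,d\tau(x)\\
 &\le\eps|\beta(\mu)|-\langle\hat\mu,\hat\tau\rangle\\
 &\le\eps|\beta(\mu)|+\|\hat\mu\|^2+\eps\|\hat\mu\|.
\end{align*}
Letting $\eps\to0$ proves the claim.

The claim and \eqref{e:compare} imply $d_\cK(\beta(\mu),\beta(\tau))\le\|\hat\mu-\hat\tau\|$. So $\hat\mu\mapsto\beta(\mu)$ is a well-defined short map on a dense subset of $H$. It extends to a short map $G:H\to\cK$ that satisfies $|G(u)|=\|u\|$ for all $u\in H$, and $G(Px)=f(x)$ for $x\in Q$.

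Define $F:\Sigma\to\cU$ by $F(s)=G(Ps)$. Then $F$ extends $f$, and
\[
 \langle F(s),F(s')\rangle\ge\cos d(s,s')\quad\text{for }s,s'\in\Sigma.
\]
Hence $d(F(s),F(s'))\le d(s,s')$ whenever $d(s,s')<\pi$. The same holds when $d(s,s')=\pi$: if $\dim H\ge2$, use the triangle inequality through a midpoint, and if $\dim H=1$, note that $\Sigma=Q$. Thus $F$ is short. Its image contains $f(Q)$, so Proposition~\ref{p:isom}(iii), applied to $F$, shows that $F$ preserves distances. A pole of $F(\Sigma)$ would be the center of a closed ball of radius $\pi/2$ containing $f(Q)$, so there is none. This proves (ii).

Conversely, assume (ii), and suppose $f(Q)$ lies in the closed ball of radius $\pi/2$ about $z$. The set
\[
 A=\{s\in\Sigma:d(z,F(s))\le\pi/2\}
\]
is closed and contains $Q$. By the convexity of balls recalled in Subsection~\ref{ss:CAT}, it satisfies the midpoint hypothesis of Lemma~\ref{l:convex}. Hence $A=\Sigma$. If $s,s'\in\Sigma$ are antipodal, then
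\[
 \pi=d(F(s),F(s'))\le d(z,F(s))+d(z,F(s'))\le\pi,
\]
so $d(z,F(s))=\pi/2$. Thus $z$ is a pole of $F(\Sigma)$, a contradiction. This proves (i).

Now assume both conditions, and let $\Sigma,F$ be the objects constructed in the first part of the proof. Suppose $\Sigma'\subseteq\cL$ is any round sphere containing $Q$, and $F':\Sigma'\to\cU$ is a distance-preserving extension of $f$. By (i), the set $Q$ spans $\Sigma'$. Consider the closed set
\[
 A=\{s\in\Sigma\cap\Sigma':F(s)=F'(s)\}\supseteq Q.
\]
Let $s,s'\in A$ with $d(s,s')<\pi$, and let $m$ be their midpoint in $\Sigma'$. By Proposition~\ref{p:sphere}(i), $m$ is also their midpoint in $\Sigma$. Both $F(m)$ and $F'(m)$ are midpoints of $F(s),F(s')$ in $\cU$, so they coincide, and $m\in A$. Lemma~\ref{l:convex}, applied in each of the two spheres, gives $\Sigma=A=\Sigma'$. This proves uniqueness.

Any short extension $f'$ of $f$ again satisfies (i). So $f'$ is the restriction of a distance-preserving map $F'$ on a round sphere $\Sigma'\supseteq Q$, and we have just seen that $F'=F$. The assertion about a pole in $\cL$ is Proposition~\ref{p:sphere}(ii).

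For the last statement, note that $f$ extends to $\cL$ by Theorem~\ref{t:AKP} if (i) fails. If (i) holds, then $F$ is the largest short extension of $f$, and its domain is $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conj}]
Let $f:Q\to\cU$ be as in Conjecture~\ref{c:AKP}. Since $Q\ne\cL$, the map $f$ has no short extension to $\cL$. So condition (ii) of Theorem~\ref{t:main} holds with $\Sigma\ne\cL$, and $\Sigma$ has a pole in $\cL$. Maximality of $f$ gives $Q=\Sigma$ and $f=F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:pairs}]
If some short map does not extend, then the set $F(\Sigma)$ from Theorem~\ref{t:main} is a round sphere without a pole that is isometric to a proper subset of $\cL$. Conversely, an isometry from a proper subset $\Sigma$ of $\cL$ onto a round sphere without a pole satisfies condition (ii) with $Q=\Sigma$, so it does not extend.
\end{proof}

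\begin{proof}[Proof of Corollary~\ref{c:three}]
In (i) and (ii), condition (ii) of Theorem~\ref{t:main} cannot hold: it requires the map to preserve distances, and every round sphere contains two points at distance $\pi$. For (iii), take $Q=\cL$ and recall that closed balls of radius $\pi/2$ in $\cU$ are contractible.
\end{proof}

\subsection{Examples}

\begin{example}\label{e:building}
Let $\cU$ be a spherical building of dimension $m\ge1$. Every round sphere in $\cU$ lies in an apartment \cite[Section 3.9]{KL}. So its dimension is at most $m$, and it has a pole if its dimension is less than $m$. An apartment has no pole, because any point $z$ and any chamber lie in a common apartment, where the distance from $z$ is not constant on the chamber.

By Corollary~\ref{c:pairs}, $(\cL,\cU)$ is a Kirszbraun pair if and only if no proper subset of $\cL$ is isometric to the unit $m$-sphere. When $\cL$ and $\cU$ are both the unit $m$-sphere, this is Valentine's theorem.
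\end{example}

\begin{example}\label{e:hilbert}
Let $\cL=\cU=\bS(\ell^2)$, let $\Sigma$ be an equator of $\cL$, and let $F:\Sigma\to\cU$ be a surjective isometry. Choose a dense, linearly independent set $Q\subseteq\Sigma$, and put $f=F|_Q$. Every finite subset of $f(Q)$ is linearly independent, so it lies in an open hemisphere. Hence every restriction of $f$ to a finite set extends to $\cL$. Nevertheless, by Theorem~\ref{t:main}, $f$ does not extend to any point outside $\Sigma$.

The set $Q$ is balanced, although $\cE(\mu)>0$ for every non-zero $\mu\in\cM(Q)$. So the approximation in Definition~\ref{d:balanced} cannot be avoided.
\end{example}

\begin{remark}\label{r:exceptional}
The one-dimensional spaces of diameter greater than $\pi$, excluded in Subsection~\ref{ss:CBB}, present no obstruction when $\cU$ is geodesic. We may assume $Q$ is closed and non-empty. Map each complementary arc with both ends in $Q$ to a geodesic at constant speed, and map each remaining arc to the image of its one end in $Q$. The resulting extension is short.

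For non-geodesic $\cU$ the convention is needed. Let $a>\pi$, and let $\cU$ consist of two vertices joined by edges of lengths $a+1/n$, $n\ge1$. The map sending the ends of $[0,a]$ to the two vertices extends to no further point.
\end{remark}

\section{Quantitative Estimates}\label{s:quant}

Theorem~\ref{t:radius} follows by applying the minimax principle to probability measures.

\begin{proof}[Proof of Theorem~\ref{t:radius}]
We may assume $Q$ is non-empty. Put $r=\lambda\pi/2$. Since $s\cot s$ decreases on $(0,\pi/2]$, the function $\sin(\lambda s)/\sin s$ increases there. Hence $\sin(\lambda t/2)\le\sin r\,\sin(t/2)$ for $0\le t\le\pi$, or equivalently,
\[
 \cos(\lambda t)\ge\cos^2r+\sin^2r\,\cos t.
\]
If $\mu\in\cM(Q)$ is a probability measure, then \eqref{e:double} and Lemma~\ref{l:LSS} give
\[
 |\beta(\mu)|^2\ge\iint\cos\big(\lambda\,d(x,x')\big)\,d\mu(x)\,d\mu(x')\ge\cos^2r+\sin^2r\;\cE(\mu)\ge\cos^2r.
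\]
Apply Lemma~\ref{l:minimax} to the images under $f$ of these probability measures. We obtain $m\ge\cos r>0$ and a point $b=mz$ with $\langle b,f(x)\rangle\ge m^2$ for every $x\in Q$. Thus $\langle z,f(x)\rangle\ge\cos r$, so $d(z,f(x))\le r$.

With the metric $\lambda d$, the space $\cL$ is still $\CBB(1)$ and $f$ is short. Theorem~\ref{t:AKP} now provides the extension.
\end{proof}

For Theorem~\ref{t:stable} we need to control the mass added in Proposition~\ref{p:isom}(i). We do so by adding one atom at a time, using the following lemma.

\begin{lemma}\label{l:step}
If $\mu\in\cM(\cU)$, $y\in\cU$ and $t\ge0$, then
\[
 |b(\mu+t\delta_y)|^2\le|b(\mu)|^2+2t\langle b(\mu),y\rangle+t^2.
\]
\end{lemma}

\begin{proof}
The function $v\mapsto\langle v,y\rangle=\lim_{s\to\infty}\big(s-d_\cK(v,sy)\big)$ is $1$-Lipschitz on $\cK$. Let $v=b(\mu+t\delta_y)$ and $\delta=d_\cK(v,b(\mu))$. By \eqref{e:var},
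\[
 |v|^2=\Phi_\mu(v)+2t\langle v,y\rangle\le|b(\mu)|^2-\delta^2+2t\langle b(\mu),y\rangle+2t\delta.
\]
Finally, $2t\delta-\delta^2\le t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stable}]
Fix distinct points $x_1,x_2\in Q$ and let $\mu_0=\delta_{x_1}+\delta_{x_2}$. Given $\mu_k$, write $\beta(\mu_k)=r_kz_k$ with $r_k\ge0$ and $z_k\in\cU$. By hypothesis, there is $\xi_k\in Q$ with $\langle z_k,f(\xi_k)\rangle\le-\sin\eta$. Set
\[
 \mu_{k+1}=\mu_k+(r_k\sin\eta)\,\delta_{\xi_k}.
\]
Lemma~\ref{l:step} gives $r_{k+1}\le r_k\cos\eta$. Since $r_0\le2$, we have $r_k\le2\cos^k\eta$, and
\[
 \mu_k(Q)\le2+\frac{2\sin\eta}{1-\cos\eta}=2+2\cot\frac\eta2\le\frac8\eta.
\]

The function $\Delta(x,x')=\langle f(x),f(x')\rangle-\cos d(x,x')$ satisfies $\Delta+\eps\ge0$ on $Q\times Q$. Therefore, by \eqref{e:double} and Lemma~\ref{l:LSS},
\[
 2\Delta(x_1,x_2)\le\iint(\Delta+\eps)\,d\mu_k\,d\mu_k\le r_k^2+\frac{64\eps}{\eta^2}.
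\]
Letting $k\to\infty$ gives $\Delta(x_1,x_2)\le32\eps/\eta^2$.

Put $a=d(f(x_1),f(x_2))$ and $c=d(x_1,x_2)$. There is nothing to prove unless $a<c$. In that case, since $c\le\pi$,
\[
 \Delta(x_1,x_2)=\cos a-\cos c\ge2\sin^2\frac{c-a}2\ge\frac{2(c-a)^2}{\pi^2}.
\]
Hence $c-a\le4\pi\sqrt\eps/\eta$.
\end{proof}

\section{Open Questions}\label{s:open}

Theorem~\ref{t:stable} is a stable form of the statement that $f$ preserves distances. It says nothing about the sphere in Theorem~\ref{t:main}.

\begin{question}
Under the hypotheses of Theorem~\ref{t:stable}, is $Q$ close in the Gromov--Hausdorff sense to a subset of some $\bS(H)$, with an error that depends only on $\eps$ and $\eta$ and tends to $0$ with $\eps$?
\end{question}

The proof of Theorem~\ref{t:AKP} adds points one at a time, so the extensions it produces need not respect symmetries.

\begin{question}
Suppose a group acts by isometries on $\cL$ and on $\cU$, and $f$ is an equivariant short map defined on an invariant subset of $\cL$. What are the obstructions to an equivariant short extension?
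\end{question}

\begin{thebibliography}{99}

\bibitem{AKP} S. Alexander, V. Kapovitch and A. Petrunin, \emph{Alexandrov meets Kirszbraun}, Proceedings of the G\"okova Geometry-Topology Conference 2010, Int. Press, 2011, 88--109; arXiv:1012.5636.

\bibitem{AKPbook} S. Alexander, V. Kapovitch and A. Petrunin, \emph{Alexandrov Geometry: Foundations}, Graduate Studies in Mathematics 236, Amer. Math. Soc., 2024.

\bibitem{ALM} D. Azagra, E. Le Gruyer and C. Mudarra, \emph{Kirszbraun's theorem via an explicit formula}, Canad. Math. Bull. 64 (2021), 142--153.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Grundlehren der mathematischen Wissenschaften 319, Springer, 1999.

\bibitem{BGP} Yu. Burago, M. Gromov and G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992), no. 2, 1--58.

\bibitem{Gut} V. Gutev, \emph{Kirszbraun's intersection property and nonexpansive extensions}, arXiv:2610.28862.

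\bibitem{Kir} M. D. Kirszbraun, \emph{\"Uber die zusammenziehende und Lipschitzsche Transformationen}, Fund. Math. 22 (1934), 77--108.

\bibitem{KL} B. Kleiner and B. Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES 86 (1997), 115--197.

\bibitem{LS} U. Lang and V. Schroeder, \emph{Kirszbraun's theorem and metric spaces of bounded curvature}, Geom. Funct. Anal. 7 (1997), 535--560.

\bibitem{Mit} A. Mitsuishi, \emph{A splitting theorem for infinite dimensional Alexandrov spaces with nonnegative curvature and its applications}, Geom. Dedicata 144 (2010), 101--114.

\bibitem{St99} K.-T. Sturm, \emph{Metric spaces of lower bounded curvature}, Exposition. Math. 17 (1999), 35--47.

\bibitem{St03} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338, Amer. Math. Soc., 2003, 357--390.

\bibitem{Val44} F. A. Valentine, \emph{Contractions in non-Euclidean spaces}, Bull. Amer. Math. Soc. 50 (1944), 710--713.

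\bibitem{Val45} F. A. Valentine, \emph{A Lipschitz condition preserving extension for a vector function}, Amer. J. Math. 67 (1945), 83--93.

\bibitem{Yok} T. Yokota, \emph{A rigidity theorem in Alexandrov spaces with lower curvature bound}, Math. Ann. 353 (2012), 305--331.

\end{thebibliography}

\end{document}
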